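\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newcommand\R{{\mathbb R}}
\newcommand\PP{{\mathbb P}}
\newcommand\cK{{\mathcal K}}
\newcommand\cJ{{\mathcal J}}
\newcommand\bu{{\mathbf u}}
\newcommand\bb{{\mathbf b}}
\newcommand\bv{{\mathbf v}}
\newcommand\be{{\mathbf e}}
\newcommand\ff{{\mathbf f}}
\newcommand\bU{{\mathbf U}}
\newcommand\bV{{\mathbf V}}
\allowdisplaybreaks

\begin{document}
\title[Type I singularities of inhomogeneous axisymmetric flows]{Type I singularities of axisymmetric inhomogeneous Navier--Stokes flows require a density jump}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the first singularity of an axisymmetric solution of the 3D inhomogeneous incompressible Navier--Stokes system. The swirl may be large, and the density is any measurable function with $0<m\le\rho\le M$. If the meridional velocity is at most $K/r$ up to a bounded term, we prove that $ru^\theta$ vanishes on the axis at a H\"older rate. We then prove that blow-up is possible only if $\log\rho$ has a jump of size at least
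$$c_0(1+MK)^{-12}$$
at the axis at the singular time. The constant $c_0$ is absolute, so the threshold does not depend on the swirl. If the density stays uniformly continuous, blow-up is also excluded under a critical Morrey bound on the meridional velocity, in particular under a bound in $L^\infty_tL^{3,\infty}_x$.
\end{abstract}
\maketitle

\section{Introduction}

An incompressible fluid with density $\rho$, velocity $\bu$ and pressure $\Pi$ obeys
\begin{equation}\label{1.1}
\left\{
\begin{array}{l}
\partial_t\rho+\operatorname{div}(\rho\bu)=0,\qquad (t,x)\in\R^+\times\R^3,\\
\rho(\partial_t\bu+\bu\cdot\nabla\bu)-\Delta\bu+\nabla\Pi=0,\\
\operatorname{div}\bu=0,\\
(\rho,\bu)|_{t=0}=(\rho_0,\bu_0).
\end{array}\right.
\end{equation}
For the theory of weak solutions we refer to Lions \cite{Lions}. When $\rho_0$ is bounded above and below and $\bu_0\in H^1$, there is a unique strong solution on a maximal interval $[0,T_*)$, see Paicu, Zhang and Zhang \cite{PZZ}. We are concerned with the way in which an axisymmetric solution can break down at $T_*$.

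For $\rho=1$, flows without swirl are regular \cite{La,UY}. With swirl the problem is open, and two kinds of partial results are known. The first asks that $ru^\theta$ be logarithmically small near the axis, see \cite{Wei,Pa,LLZ}. The second allows any swirl and excludes singularities of Type I, which are those that respect a scaling invariant bound. This was achieved by Chen, Strain, Tsai and Yau \cite{CSTY} and by Koch, Nadirashvili, Seregin and \v Sver\'ak \cite{KNSS}, who treated the bound $|\bu|\le K/r$. Further versions are due to Seregin and \v Sver\'ak \cite{SS}, Lei and Zhang \cite{LZ}, and Seregin \cite{Se}.

For variable density, the known results are perturbative or avoid the axis. Abidi and Zhang \cite{AZ} proved global regularity without swirl when $\|a_0/r\|_\infty$ is small, where $a_0=1/\rho_0-1$. Chen, Fang and Zhang \cite{CFZ} admitted a swirl, with both $\|a_0/r\|_\infty$ and $\|u_0^\theta\|_3$ exponentially small in terms of the remaining data. Guo, Wang and Xie \cite{GWX} treated large data outside a cylinder. To our knowledge, no counterpart of the Type I theorems has been published for \eqref{1.1}. We provide one here.

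Let $r=\sqrt{x_1^2+x_2^2}$ and $z=x_3$. The solution is axisymmetric if
$$
\rho=\rho(t,r,z),\qquad \bu=\bb+u^\theta(t,r,z)\be_\theta,\qquad \bb=u^r(t,r,z)\be_r+u^3(t,r,z)\be_3 .
$$
The circulation $\Theta=ru^\theta$ then satisfies
\begin{equation}\label{1.2}
\rho(\partial_t\Theta+\bb\cdot\nabla\Theta)-\Big(\Delta-\frac2r\partial_r\Big)\Theta=0 .
\end{equation}
Our assumptions on the axisymmetric data are
\begin{equation}\label{1.3}
0<m\le\rho_0\le M,\qquad \bu_0\in H^1,\qquad \operatorname{div}\bu_0=0,\qquad G:=\|ru_0^\theta\|_\infty<\infty .
\end{equation}
If $T_*<\infty$, we measure the jump of the density at the axis at time $T_*$ by
\begin{equation}\label{1.4}
\cJ=\lim_{R\to0}\ \sup_{z\in\R}\ \operatorname*{ess\,osc}_{(T_*-R,T_*)\times B_R(z\be_3)}\log\rho .
\end{equation}

\begin{thm}\label{thm1}
There is an absolute constant $c_0>0$ with the following property. Assume \eqref{1.3} and $T_*<\infty$. Suppose that for some $K,K_1\ge0$ and $0<T_0<T_*$,
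\begin{equation}\label{1.5}
|\bb(t,x)|\le \frac Kr+K_1\qquad\text{on }(T_0,T_*)\times\R^3 .
\end{equation}
Then there are $\alpha=\alpha(m,M,K)>0$, $T_1<T_*$ and $C<\infty$ such that
\begin{equation}\label{1.6}
|ru^\theta(t,x)|\le Cr^\alpha\qquad\text{on }(T_1,T_*)\times\R^3 .
\end{equation}
Moreover,
\begin{equation}\label{1.7}
\cJ\ge c_0(1+MK)^{-12}.
\end{equation}
\end{thm}

When the density has no jump at all, a much weaker Type I condition is enough.

\begin{thm}\label{thm2}
Assume \eqref{1.3} and $0<T_0<T_*<\infty$. If
\begin{equation}\label{1.8}
\sup_{T_0<t<T_*}\ \sup_{x\in\R^3,\ 0<R\le1}\ \frac1{R^2}\int_{B_R(x)}|\bb(t,y)|\,dy<\infty ,
\end{equation}
then $\rho$ is not uniformly continuous on $(T_0,T_*)\times\R^3$.
\end{thm}

\begin{rem}
We always have $\cJ\le\log(M/m)$. Hence no singularity satisfying \eqref{1.5} can occur if
$$
\log\frac Mm<c_0(1+MK)^{-12}.
$$
This covers discontinuous densities, such as two-fluid configurations whose interface meets the axis, and it places no restriction on the size of the swirl. For $m=M$ we recover the exclusion of $|\bb|\le K/r$ singularities from \cite{KNSS} for our class of data. Since $\cJ$ only sees the axis, Theorem \ref{thm1} also allows jumps of any size elsewhere.
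\end{rem}

\begin{rem}
Condition \eqref{1.8} follows from \eqref{1.5}, from $\bb\in L^\infty_tL^{3,\infty}_x$, and from a bound on the scaled kinetic energy $R^{-1}\int_{B_R(x)}|\bb|^2$.
\end{rem}

\begin{rem}
Both theorems restrict singularities. They do not prove global regularity for large data, and they do not remove the smallness conditions of \cite{AZ,CFZ} unconditionally. Two possibilities remain open: Type II blow-up, and Type I blow-up in which a continuous density is compressed into a jump. We do not claim that the exponent $12$ is optimal.
\end{rem}

We follow the blow-up scheme of \cite{KNSS}. For $\rho=1$ that scheme ends with the maximum principle for $\omega^\theta/r$. For variable density this principle is lost. The equation of $\omega^\theta/r$ gains the source
$$
\frac1r\,\be_\theta\cdot\operatorname{curl}\big((1-\rho)(\partial_t\bu+\bu\cdot\nabla\bu)\big),
$$
which is of top order and survives rescaling. In \cite{AZ,CFZ} it is controlled by $\|(1/\rho-1)/r\|_\infty$, which we do not assume to be finite. Our proof has three steps.
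\begin{description}
\item[(1)] We show that the swirl disappears at small scales, for any density ratio (Section 3). This is a quantitative form of the argument in \cite{KNSS} that uses the axis as a source in \eqref{1.2}.
\item[(2)] We prove a Liouville theorem for flows without swirl that tolerates a rough force of polynomially small size (Proposition \ref{p2.4}). After the Stokes response to the force is subtracted, $\omega^\theta/r$ solves an equation in $\R^5$ with a locally square integrable source.
\item[(3)] We show that the density acts on the blow-up limit as such a force (Lemma \ref{l4.1}). Treating a small density variation by maximal regularity is a known device, see for instance \cite{DM}. Here the variation may be large away from the singularity, and it acts through the pressure. A polynomial weight and the energy inequality remove its effect.
\end{description}

\noindent\textbf{Notations.} We write $\|\cdot\|_q$ for the norm of $L^q(\R^3)$, $\langle x\rangle=\sqrt{1+|x|^2}$, and $\PP$ for the Leray projector. For $a\in\R^3$ and $\tau\le0$ we set
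\begin{gather*}
|g|_a^2=\int_{\R^3}|g(x)|^2\langle x-a\rangle^{-\frac52}\,dx,\qquad
[g]_{\tau,a}^5=\int_{-\infty}^\tau\big(e^{\frac{t-\tau}2}|g(t)|_a\big)^5dt,\\
[g]=\sup_{\tau\le0,\ a\in\R^3}[g]_{\tau,a},\qquad
\cK g(t)=\int_{-\infty}^te^{(t-s)(\Delta-1)}\PP g(s)\,ds .
\end{gather*}
The identity $\bv=\cK(\bv-\bv\cdot\nabla\bv+\ff)$ says that $\bv$ is an ancient solution of the Navier--Stokes equations with density $1$ and force $\ff$.

\section{Preliminaries}

The strong solution belongs to $C([0,T_*);H^1)\cap L^2_{loc}([0,T_*);H^2)$. On compact subintervals of $(0,T_*)$ it satisfies $\bu\in L^\infty H^2$ and $\bu_t\in L^\infty L^2\cap L^2H^1$. In particular, $\bu$ is continuous in time on $(0,T_*)$ with values in $C_0(\R^3)$. The next two lemmas are standard, and their proofs are recalled in the Appendix.

\begin{lem}\label{l2.1}
Under \eqref{1.3} we have $m\le\rho\le M$ and $|\Theta|\le G$. With constants depending only on $m$ and $M$,
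\begin{gather}
\|\bu(t)\|_2^2+\int_0^t\|\nabla\bu\|_2^2\le C\|\bu_0\|_2^2,\label{2.1}\\
\frac d{dt}\|\nabla\bu\|_2^2+m\|\bu_t\|_2^2\le C\|\bu\cdot\nabla\bu\|_2^2 .\label{2.2}
\end{gather}
If $\|\nabla\bu\|_2^2\le A$ on $[t-A^{-2},t]\subset[0,T_*)$, then
\begin{equation}\label{2.3}
\|\bu_t(t)\|_2^2\le CA^3 .
\end{equation}
If $T_*<\infty$, then $\limsup_{t\to T_*}\|\bu(t)\|_\infty=\infty$.
\end{lem}

\begin{lem}\label{l2.2}
Let $\bV=\cK g$. With absolute constants,
\begin{equation}\label{2.4}
[\bV_t]_{\tau,a}+[\nabla^2\bV]_{\tau,a}+[\nabla\bV]_{\tau,a}+[\bV]_{\tau,a}\le C[g]_{\tau,a},
\end{equation}
and, for an absolute $\gamma>0$,
\begin{equation}\label{2.5}
\|\bV\|_{C^\gamma([\tau-1,\tau]\times B_1(a))}+\|\nabla\bV(\tau)\|_{L^2(B_1(a))}\le C[g]_{\tau,a}.
\end{equation}
\end{lem}

\subsection{A priori estimates for flows without swirl}

In this subsection $\bb$ denotes any H\"older continuous, divergence free, axisymmetric field without swirl on $(-\infty,0]\times\R^3$ such that $|\bb|\le1$.

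We regard functions of $(r,z)$ also as functions on $\R^5=\R^4\times\R$, where $\Delta+\frac2r\partial_r$ is the Laplacian $\Delta_5$. Let $S(t,s)$ be the solution operator of
$$
\partial_tg+\bb\cdot\nabla g-\Delta_5g=0\qquad\text{in }\R^5 .
$$
It preserves positivity and constants. For $0<t-s\le1$ its kernel is at most
\begin{equation}\label{2.6}
C(t-s)^{-\frac52}\exp\Big(-\frac{|X-Y|^2}{C(t-s)}\Big),
\end{equation}
with an absolute constant, see \cite{Ar}. Let $\|g\|_{ul}$ be the supremum of $\|g\|_{L^2(B)}$ over the unit balls $B\subset\R^5$. By \eqref{2.6} and the maximum principle,
\begin{equation}\label{2.7}
\|S(t,s)g\|_\infty\le C\|g\|_{ul},\qquad t-s\ge1 .
\end{equation}
If $X\in\R^5$ and $a\in\R^3$ have the same coordinates $(r_0,z_0)$, a comparison of the volume elements gives
\begin{equation}\label{2.8}
\begin{split}
\|g\|_{L^2(B_1(X))}&\le C\langle r_0\rangle^{-1}\|rg\|_{L^2(B_{10}(a))},\\
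\|rg\|_{L^2(B_1(a))}&\le C\langle r_0\rangle\|g\|_{ul}.
\end{split}
\end{equation}

The following decay estimate uses the incompressibility of $\bb$ in $\R^3$.

\begin{lem}\label{l2.3}
If $|g|\le\langle r\rangle^{-1}$ and $\sigma=t-s\ge1$, then $\|S(t,s)g\|_\infty\le C\sigma^{-\frac14}$ with an absolute constant.
\end{lem}

\begin{proof}
First let $h_0\ge0$ be axisymmetric, bounded and compactly supported, and put $h(t)=S(t,s)h_0$. For $p\ge1$ we integrate over $\R^3$. The drift term vanishes, and
$$
\int_{\R^3}\frac2r\,\partial_r(h^p)\,dx=-4\pi\int_\R h^p|_{r=0}\,dz\le0 .
$$
Therefore
$$
\frac d{dt}\|h\|_p^p+\frac{4(p-1)}p\|\nabla h^{\frac p2}\|_2^2\le0 .
$$
Nash's inequality in $\R^3$, applied with $p=2,4,8,\dots$ as in \cite{FS}, yields
\begin{equation}\label{2.9}
\|S(t,s)h_0\|_\infty\le C\sigma^{-\frac32}\|h_0\|_1 .
\end{equation}

By translation in $z$, it is enough to estimate $S(t,s)g$ on $\{z=0\}$. For $\ell\ge1$,
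$$
|g|\le \ell^{-1}+\langle r\rangle^{-1}\mathbf 1_{\{r\le\ell,\ |z|\le3\sigma\}}+e^{z-3\sigma}+e^{-z-3\sigma}.
$$
The second term has $L^1(\R^3)$ norm at most $C\ell\sigma$. Since $|\bb|\le1$, the functions $e^{\pm z+2t}$ are supersolutions. Thus \eqref{2.9} and comparison give, on $\{z=0\}$,
$$
|S(t,s)g|\le\ell^{-1}+C\ell\sigma^{-\frac12}+2e^{-\sigma}.
$$
We take $\ell=\sigma^{\frac14}$.
\end{proof}

We can now prove the stable form of the Liouville theorem.

\begin{prop}\label{p2.4}
For every $C_1\ge1$ there is $c_1>0$ such that the following holds. Let $\kappa\ge1$, and let $\bb$ be as above with
$$
|\bb|\le\frac\kappa r,\qquad [\bb]+[\nabla\bb]\le C_1\kappa^{\frac14},\qquad \bb=\cK(\bb-\bb\cdot\nabla\bb+\ff).
$$
If $[\ff]\le c_1\kappa^{-11}$, then $\|\bb(0)\|_\infty\le\frac12$.
\end{prop}

\begin{proof}
In this proof $C$ depends only on $C_1$. Put $\eta=[\ff]$ and write
$$
\bb=\bU+\bV,\qquad \bU=\cK(\bb-\bb\cdot\nabla\bb),\qquad \bV=\cK\ff .
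$$
The operator $\cK$ commutes with rotations about the axis and with reflections in planes containing it. So $\bU$ is axisymmetric without swirl, and hence so is $\bV$. By Lemma \ref{l2.2},
\begin{gather}
\sup_t\|\bV(t)\|_\infty+[\nabla\bV]+[\nabla^2\bV]\le C\eta,\label{2.10}\\
\sup_{t,a}\|\nabla\bU(t)\|_{L^2(B_1(a))}+[\nabla^2\bU]\le C\kappa^{\frac14}.\label{2.11}
\end{gather}
The heat and Oseen kernels satisfy
$$
\|e^{t\Delta}F\|_{\dot C^{1/2}}\le Ct^{-\frac14}\|F\|_\infty,\qquad
\|e^{t\Delta}\PP\operatorname{div}F\|_{\dot C^{1/2}}\le Ct^{-\frac34}\|F\|_\infty .
$$
Since $|\bb|\le1$, the definition of $\bU$ gives a bound independent of $\kappa$:
\begin{equation}\label{2.12}
\|\bU(0)\|_{\dot C^{1/2}}\le C .
\end{equation}

$\bullet$ The equation of the corrected vorticity.

Write $\operatorname{curl}\bU=\omega_U\be_\theta$ and $\operatorname{curl}\bV=\omega_V\be_\theta$, and set $Z=\omega_U/r$. Taking the curl of
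$$
\bU_t-\Delta\bU+\PP(\bb\cdot\nabla\bb)=\bV,
$$
we find for $r>0$
\begin{equation}\label{2.13}
\partial_tZ+\bb\cdot\nabla Z-\Delta_5Z=\frac hr,\qquad h=\omega_V-\bb\cdot\nabla\omega_V+\frac{\bb\cdot\be_r}r\,\omega_V .
\end{equation}
We have $|\nabla\omega_V|+|\omega_V|/r\le C|\nabla^2\bV|$, and likewise for $\bU$. So \eqref{2.10} gives $[h]\le C\eta$. By \eqref{2.8}, for every unit ball $B\subset\R^5$ and every $t\le0$,
\begin{equation}\label{2.14}
\int_{t-1}^t\|h/r\|_{L^2(B)}\,ds\le C\eta .
\end{equation}
By \eqref{2.8} and \eqref{2.11}, $Z$ belongs to $L^\infty_tL^2\cap L^2_tH^1$ on unit cylinders in $\R^5$, uniformly. The axis has zero capacity in $\R^5$, so \eqref{2.13} holds weakly across it. Solutions in this class are unique, by the energy estimate with weight $e^{-\langle X\rangle}$. Hence, for any integer $T\ge2$,
$$
Z(0)=S(0,-T)Z(-T)+\sum_{n=0}^{T-1}S(0,-n)Z_n,\qquad Z_n=\int_{-n-1}^{-n}S(-n,s)\frac{h(s)}r\,ds .
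$$

$\bullet$ The estimate of $Z(0)$.

From \eqref{2.6} and \eqref{2.14} we get $\|Z_n\|_{ul}\le C\eta$. By \eqref{2.7}, the sum is at most $CT\eta$ in $\|\cdot\|_{ul}$. Next, \eqref{2.6}, \eqref{2.8} and \eqref{2.11} show that
$$
|S(1-T,-T)Z(-T)|\le C\kappa^{\frac14}\langle r\rangle^{-1}.
$$
Lemma \ref{l2.3} now gives
\begin{equation}\label{2.15}
\|Z(0)\|_{ul}\le CD,\qquad D=\kappa^{\frac14}T^{-\frac14}+T\eta .
\end{equation}

$\bullet$ The estimate of $\bb(0)$.

Since $|\bb|\le\kappa/r$, we only need to consider points $x$ with $r\le2\kappa$. Let $\varphi\ge0$ be a radial mollifier supported in $B_1$, let $\varphi_\lambda=\lambda^{-3}\varphi(\cdot/\lambda)$, and put $\bU_\lambda=\varphi_\lambda*\bU(0)$. Take $0<\varepsilon<1$ and $L\ge2\kappa$. If $E$ is the Newton potential, then $\operatorname{div}\bU=0$ implies
$$
\bU_\varepsilon-\bU_L=\operatorname{curl}\big(E*(\varphi_\varepsilon-\varphi_L)*\operatorname{curl}\bU(0)\big).
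$$
By Newton's theorem, the kernel $\nabla E*(\varphi_\varepsilon-\varphi_L)$ is supported in $\overline{B_L}$ and bounded by $C(\varepsilon+|y|)^{-2}$. By \eqref{2.8} and \eqref{2.15}, the $L^2$ norm of $\omega_U(0)$ on each unit ball meeting $B_L(x)$ is at most $CLD$. Thus
$$
|\bU_\varepsilon(x)-\bU_L(x)|\le C(\varepsilon^{-2}+L)LD .
$$
Also $|\bU_L(x)|\le C\kappa/L+C\eta$, by $|\bb|\le\kappa/r$ and \eqref{2.10}. Together with \eqref{2.12}, this yields
$$
|\bb(0,x)|\le C\Big(\varepsilon^{\frac12}+\frac\kappa L+(\varepsilon^{-2}+L)L\big(\kappa^{\frac14}T^{-\frac14}+T\eta\big)\Big).
$$
We first fix $\varepsilon$ small. We then take $L=C_2\kappa$ with $C_2$ large, and $T=\lceil C_3\kappa^9\rceil$ with $C_3$ large. The right side becomes at most $\frac14+C\kappa^{11}\eta$, and the proposition follows.
\end{proof}

\section{Proof of the swirl part of Theorem \ref{thm1}}

The estimate \eqref{1.6} comes from a fixed loss of circulation at each scale.

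\begin{lem}\label{l3.1}
Assume \eqref{1.5}. There is $\mu=\mu(m,M,K)\in(0,1)$ such that, whenever $r_0>0$, $K_1r_0\le1$ and $T_0+4r_0^2<t_0<T_*$,
$$
|\Theta(t_0,r_0,z_0)|\le\mu\sup\big\{|\Theta|:\ t_0-4r_0^2\le t\le t_0,\ r\le4r_0,\ |z-z_0|\le4r_0\big\}.
$$
\end{lem}

\begin{proof}
By scaling and translation we may take $(t_0,r_0,z_0)=(0,1,0)$. Then $|\bb|\le K/r+1$. Let $A$ be the supremum in the statement, and let $g$ be either $A-\Theta$ or $A+\Theta$. The function $g$ solves \eqref{1.2}, satisfies $0\le g\le2A$ in the cylinder, and equals $A$ on the axis.

Fix $0\le\phi\in C_c^\infty((-3,-1)\times B_2)$, radial in $x$ and not identically zero on the axis. We multiply the equation of $g$ by $\phi$, use the continuity equation, and integrate by parts. The term $\frac2r\partial_rg$ leaves a boundary term on the axis:
$$
4\pi A\iint\phi|_{r=0}\,dz\,dt=-\iint g\Big(\rho(\partial_t\phi+\bb\cdot\nabla\phi)+\Delta\phi+\frac2r\partial_r\phi\Big)dx\,dt .
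$$
Since $\partial_r\phi/r$ is bounded, we obtain
$$
A\le C(M,K)\int_{-3}^{-1}\!\!\int_{B_2}\frac gr\,dx\,dt .
$$
The region $r<\varepsilon$ contributes at most $C(M,K)\varepsilon A$. For a small $\varepsilon=\varepsilon(M,K)$ this can be absorbed, so
\begin{equation}\label{3.1}
A\le C(M,K)\sup\{g:\ -3\le t\le-1,\ \varepsilon\le r\le2,\ |z|\le2\}.
\end{equation}

On the rectangle $\{\varepsilon/2<r<4,\ |z|<4\}$ the equation reads
$$
\partial_tg-\frac1\rho(\partial_r^2+\partial_z^2)g+\Big(u^r+\frac1{\rho r}\Big)\partial_rg+u^3\partial_zg=0 .
$$
It is uniformly parabolic, with measurable coefficients bounded in terms of $m,M,K$. Locally in time $\bu_t\in L^\infty L^2\cap L^2H^1\subset L^{10/3}_{t,x}$, and the Stokes estimate gives $\nabla^2\bu\in L^{10/3}_{t,x}$. So $g\in W^{2,1}_{3,loc}$ in the variables $(t,r,z)$. The Harnack inequality of Krylov and Safonov \cite{KS} bounds the supremum in \eqref{3.1} by $C(m,M,K)\,g(0,1,0)$. Hence $A\pm\Theta(0,1,0)\ge cA$ with $c=c(m,M,K)>0$.
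\end{proof}

Choose $R>0$ with $K_1R\le1$ and $T_1:=T_0+R^2<T_*$. Set
$$
s_0=T_0,\qquad s_j=s_{j-1}+4(4^{-j}R)^2,\qquad A_j=\sup\{|\Theta|:\ s_j<t<T_*,\ r\le4^{-j}R\}.
$$
Then $s_j<T_1$ for all $j$, and $A_0\le G$. Lemma \ref{l3.1} gives $A_j\le\mu A_{j-1}$. This and the bound $|\Theta|\le G$ prove \eqref{1.6}, with $4^{-\alpha}=\mu$. \hfill$\Box$

\section{Proof of the density part of Theorem \ref{thm1} and of Theorem \ref{thm2}}

Let $T_*<\infty$. By Lemma \ref{l2.1} there are $t_k\to T_*$ and $x_k\in\R^3$ such that
$$
N_k:=|\bu(t_k,x_k)|=\sup_{T_*/2\le t\le t_k}\|\bu(t)\|_\infty\to\infty .
$$
Given numbers $\rho_k\in[m,M]$ and centers $\xi_k$ with $N_k|x_k-\xi_k|$ bounded, we define
\begin{equation}\label{4.1}
(\varrho_k,\bv_k)(s,y)=\Big(\frac\rho{\rho_k},\frac\bu{N_k}\Big)\Big(t_k+\frac s{\rho_kN_k^2},\ \xi_k+\frac y{\rho_kN_k}\Big).
\end{equation}
This pair solves the equations in \eqref{1.1}, with $m/M\le\varrho_k\le M/m$. For large $k$ we have $|\bv_k|\le1$ on $[-N_k-3,0]\times\R^3$.

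\begin{lem}\label{l4.1}
There is an absolute $\delta_0>0$ with the following property. Let $0<\delta\le\delta_0$ and $B,R>0$. Suppose that
\begin{equation}\label{4.2}
\limsup_{k\to\infty}\ \sup_{-N_k\le s\le0}|\bv_k(s)|_a\le B\qquad\text{for every }a\in\R^3,
\end{equation}
and that, for large $k$,
\begin{equation}\label{4.3}
|1-\rho/\rho_k|\le\delta\qquad\text{a.e. on }(T_*-R,T_*)\times B_R(\xi_k).
\end{equation}
Then a subsequence of $\bv_k$ converges locally uniformly on $(-\infty,0]\times\R^3$ to a H\"older continuous field $\bv$ with $|\bv|\le1$ and $\|\bv(0)\|_\infty=1$. With an absolute constant $C$,
\begin{equation}\label{4.4}
\bv=\cK(\bv-\bv\cdot\nabla\bv+\ff),\qquad [\bv]+[\nabla\bv]\le CB,\qquad [\ff]\le C\delta B .
\end{equation}
\end{lem}

\begin{proof}
We write $N=N_k$. Constants $C$ are absolute. Constants $C'$ may depend on $m,M,R$ and $\|\bu_0\|_2$, but not on $k$. Set
$$
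\dot\bv_k=\partial_s\bv_k+\bv_k\cdot\nabla\bv_k,\qquad \ff_k=(1-\varrho_k)\dot\bv_k .
$$

$\bullet$ The far part of the force.

By \eqref{2.1} and scaling, $\|\bv_k(s)\|_2^2+\int\|\nabla\bv_k\|_2^2\,ds\le C'N$. Apply \eqref{2.2} to $\bv_k$ and use $|\bv_k|\le1$. This gives $\|\nabla\bv_k\|_2^2\le C'N$ on $[-N-1,0]$. Then \eqref{2.2} and \eqref{2.3} give, on every unit interval $I\subset[-N,0]$,
$$
\|\dot\bv_k\|_{L^2(I;L^2)}\le C'N^{\frac12},\qquad \|\dot\bv_k\|_{L^\infty(I;L^2)}\le C'N^{\frac32}.
$$
By interpolation, $\|\dot\bv_k\|_{L^5(I;L^2)}\le C'N^{\frac{11}{10}}$.

Let $\chi=\chi_k(s)$ be a cutoff with $0\le\chi\le1$ and $|\chi'|\le2$, equal to $0$ for $s\le-N$ and to $1$ for $s\ge1-N$. Fix $\tau\le0$ and $a\in\R^3$, and put
$$
Y_k=[\chi\partial_s\bv_k]_{\tau,a}+[\chi\nabla^2\bv_k]_{\tau,a}+[\chi\nabla\bv_k]_{\tau,a}<\infty .
$$
For large $k$ and $s\ge-N$, \eqref{4.3} gives $|\ff_k|\le\delta(|\partial_s\bv_k|+|\nabla\bv_k|)$ on $|y|<mRN$. Outside this ball, $\langle y-a\rangle^{-\frac54}\le C'N^{-\frac54}$. Therefore
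\begin{equation}\label{4.5}
[\chi\ff_k]_{\tau,a}\le\delta Y_k+C'N^{\frac{11}{10}-\frac54}=\delta Y_k+o(1).
\end{equation}

$\bullet$ The weighted estimate.

The momentum equation can be written as
\begin{equation}\label{4.6}
\chi\bv_k=\cK\big((\chi+\chi')\bv_k-\chi\bv_k\cdot\nabla\bv_k+\chi\ff_k\big).
\end{equation}
By Lemma \ref{l2.2}, \eqref{4.2} and \eqref{4.5},
$$
Y_k\le CB+C[\chi\nabla\bv_k]_{\tau,a}+C\delta Y_k+o(1).
$$
The gradient of the weight is bounded by a multiple of the weight. So an integration by parts gives
$$
|\nabla\bv_k|_a\le\varepsilon|\nabla^2\bv_k|_a+C_\varepsilon|\bv_k|_a .
$$
Choosing $\varepsilon$ and $\delta_0$ small, we conclude that
\begin{equation}\label{4.7}
\limsup_{k\to\infty}Y_k\le CB,\qquad \limsup_{k\to\infty}\,[\chi\ff_k]_{\tau,a}\le C\delta B .
\end{equation}

$\bullet$ The limit.

By \eqref{2.5}, \eqref{4.6} and \eqref{4.7}, the fields $\bv_k$ are bounded in $C^\gamma$ on compact subsets of $(-\infty,0]\times\R^3$. So a subsequence converges locally uniformly to some $\bv$. Since $|\bv_k(0,\cdot)|=1$ at a bounded sequence of points, $\|\bv(0)\|_\infty=1$.

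Along a further subsequence, the three terms on the right of \eqref{4.6} converge weakly in the space with norm $[\cdot]_{0,0}$. Their limits are $\bv$, $-\bv\cdot\nabla\bv$ and some $\ff$. The operator $\cK$ is bounded on this space, which gives the equation in \eqref{4.4}. The bounds in \eqref{4.4} follow by weak lower semicontinuity, because the constants in \eqref{4.2} and \eqref{4.7} do not depend on $\tau$ and $a$.
\end{proof}

\noindent\textbf{Proof of \eqref{1.7}.}
Put $\kappa=1+MK$ and $\delta=c_0\kappa^{-12}$, where $c_0\le\delta_0$ is chosen below. Suppose that $\cJ<\delta$. Then there is $R>0$ such that the oscillation in \eqref{1.4} is less than $\delta$ for every $z$.

Let $\xi_k$ be the projection of $x_k$ onto the axis. From \eqref{1.5} and $|\Theta|\le G$ we get
$$
(N_k-K_1)|x_k-\xi_k|\le K+G,
$$
so $N_k|x_k-\xi_k|$ is bounded. Let $\rho_k$ be the essential supremum of $\rho$ on $(T_*-R,T_*)\times B_R(\xi_k)$. Then \eqref{4.3} holds.

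We next verify \eqref{4.2}. Let $r$ now denote the distance from $y$ to the axis, and let $-N_k\le s\le0$. By \eqref{1.6}, the swirl of $\bv_k$ satisfies, for large $k$,
$$
|v_k^\theta|\le\min\Big\{1,\ \frac{MG}r,\ C''N_k^{-\alpha}r^{\alpha-1}\Big\},
$$
with $C''$ independent of $k$. For $\lambda\ge1$, integrating first in $z$ gives
\begin{equation}\label{4.8}
\big|\min\{1,\lambda/r\}\big|_a^2\le C\int_{\R^2}\min\Big\{1,\frac{\lambda^2}{|y'|^2}\Big\}\langle y'-a'\rangle^{-\frac32}dy'\le C\lambda^{\frac12},
\end{equation}
where $a'=(a_1,a_2)$. So $\sup_s|v_k^\theta(s)|_a\to0$ by dominated convergence.

By \eqref{1.5}, the meridional part of $\bv_k$ is at most
$$
\min\{1,\kappa/r\}+e_k,\qquad e_k=\min\{|\bv_k|,K_1/N_k\}.
$$
Split the integral defining $|e_k|_a$ at $|y-a|=N_k$ and use $\|\bv_k\|_2^2\le C'N_k$. This gives
$$
|e_k|_a^2\le(CK_1^2+C')N_k^{-\frac32}.
$$
By \eqref{4.8}, condition \eqref{4.2} therefore holds with $B=C\kappa^{\frac14}$, where $C$ is absolute.

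Let $\bv$ be the limit from Lemma \ref{l4.1}. It is divergence free and axisymmetric, and it has no swirl. For an absolute $C_1\ge1$,
$$
|\bv|\le\min\Big\{1,\frac\kappa r\Big\},\qquad [\bv]+[\nabla\bv]\le C_1\kappa^{\frac14},\qquad [\ff]\le C_1\delta\kappa^{\frac14}\le C_1c_0\kappa^{-11}.
$$
Take $c_0=\min\{\delta_0,c_1/C_1\}$, with $c_1$ from Proposition \ref{p2.4}. That proposition gives $\|\bv(0)\|_\infty\le\frac12$, whereas $\|\bv(0)\|_\infty=1$. This contradiction proves \eqref{1.7} and completes the proof of Theorem \ref{thm1}. \hfill$\Box$

\medskip
\noindent\textbf{Proof of Theorem \ref{thm2}.}
We use two Liouville theorems for bounded ancient weak solutions of the unforced Navier--Stokes equations with constant density.
\begin{enumerate}[(a)]
\item In $\R^2$, every such solution is independent of the space variable \cite{KNSS}.
\item In $\R^3$, an axisymmetric such solution vanishes if $rv^\theta$ is bounded and its meridional part is the curl of a field in $L^\infty_tBMO$ \cite{LZ}.
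\end{enumerate}

Suppose that $\rho$ is uniformly continuous, and take $\rho_k=\rho(t_k,x_k)$. After a rotation, $x_k=(r_k,0,z_k)$ with $r_k\ge0$. Passing to a subsequence, either $N_kr_k$ is bounded or $N_kr_k\to\infty$. We take $\xi_k=z_k\be_3$ in the first case and $\xi_k=x_k$ in the second.

By \eqref{1.8} and $|u^\theta|\le G/r$, there is $\Lambda$ such that, for large $k$ and $-N_k\le s\le0$,
\begin{equation}\label{4.9}
\int_{B_\ell(a)}|\bv_k(s)|\,dy\le\Lambda\ell^2,\qquad a\in\R^3,\quad 0<\ell\le mN_k .
\end{equation}
We sum over dyadic shells around $a$, using $|\bv_k|^2\le|\bv_k|$ and \eqref{4.9}. For $|y-a|>mN_k/2$ we use $\|\bv_k\|_2^2\le C'N_k$ instead. This proves \eqref{4.2} with $B=C\Lambda^{\frac12}$.

By uniform continuity, \eqref{4.3} holds for every $\delta>0$ with a suitable $R$. Applying Lemma \ref{l4.1} along a fixed convergent subsequence and letting $\delta\to0$, we find $\bv=\cK(\bv-\bv\cdot\nabla\bv)$. So the limit $\bv$ is an unforced bounded ancient solution with $\|\bv(0)\|_\infty=1$. It satisfies \eqref{4.9} for all $\ell>0$.

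In the first case $\bv$ is axisymmetric and $|rv^\theta|\le MG$. By \eqref{4.9} and the endpoint estimate for potentials of order one \cite{Ad}, the vector potential of its meridional part lies in $L^\infty_tBMO$. So $\bv=0$ by (b).

In the second case $\bv$ does not depend on $y_2$, and $v_2=0$ because $|u^\theta|\le G/r$. By (a), $\bv$ is constant in space, and \eqref{4.9} forces $\bv=0$.

Both cases contradict $\|\bv(0)\|_\infty=1$. \hfill$\Box$

\section{Appendix}

\noindent\textbf{Proof of Lemma \ref{l2.1}.}
The density is transported. Testing the momentum equation with $\bu$ and with $\bu_t$ gives \eqref{2.1} and \eqref{2.2}. The Stokes estimate and the equation differentiated in time give, as in the construction of the solution in \cite{PZZ},
\begin{gather*}
\|\nabla^2\bu\|_2\le C\big(\|\bu_t\|_2+\|\nabla\bu\|_2^3\big),\qquad
\frac d{dt}\|\nabla\bu\|_2^2+\frac m2\|\bu_t\|_2^2\le C\|\nabla\bu\|_2^6,\\
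\frac d{dt}\|\sqrt\rho\,\bu_t\|_2^2+\|\nabla\bu_t\|_2^2\le C\|\nabla\bu\|_2^4\|\bu_t\|_2^2+C\|\nabla\bu\|_2^{10}.
\end{gather*}
Suppose that $\|\nabla\bu\|_2^2\le A$ on $[t-A^{-2},t]$. The second inequality provides a time in this interval at which $\|\bu_t\|_2^2\le CA^3$. The third carries this bound to time $t$, which is \eqref{2.3}.

If $\bu$ were bounded near a finite $T_*$, then \eqref{2.1} and \eqref{2.2} would bound $\|\bu\|_{H^1}$ up to $T_*$. The local theory would then extend the solution.

Finally, test \eqref{1.2} with $(\Theta-G)_+e^{-\langle x\rangle}$. This function vanishes on the axis, so no boundary term arises, and
$$
\frac d{dt}\int\rho(\Theta-G)_+^2e^{-\langle x\rangle}dx\le C(1+\|\bu\|_\infty)\int\rho(\Theta-G)_+^2e^{-\langle x\rangle}dx .
$$
Since $\|\bu\|_\infty\in L^1_{loc}([0,T_*))$, Gronwall's lemma gives $\Theta\le G$. The same argument applies to $-\Theta$. \hfill$\Box$

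\medskip
\noindent\textbf{Proof of Lemma \ref{l2.2}.}
By translation we take $a=0$. The weight $w=\langle x\rangle^{-\frac52}$ belongs to the Muckenhoupt class $A_2(\R^3)$. So the Riesz transforms and the maximal function are bounded on the Hilbert space $L^2(w)$, see \cite{St}. In particular $\PP$ is bounded, and $|\nabla^2g|_0\le C|\Delta g|_0$.

In each sector $|\arg\zeta|\le\vartheta<\pi/2$, the function $|e^{\zeta\Delta}g|$ is dominated by a multiple of the maximal function of $g$. Hence $\Delta-\frac12$ generates an exponentially decaying analytic semigroup on $L^2(w)$. By de Simon's theorem \cite{dS}, such a generator on a Hilbert space has maximal $L^q$ regularity for all $1<q<\infty$. We apply this with $q=5$ to
$$
e^{\frac t2}\bV(t)=\int_{-\infty}^te^{(t-s)(\Delta-\frac12)}\PP\big(e^{\frac s2}g(s)\big)\,ds,
$$
and obtain \eqref{2.4}.

On a unit cylinder, $W^{1,5}_tL^2_x\cap L^5_tH^2_x$ embeds into the space of functions that are H\"older continuous in time with values in $H^\sigma$, for every $\sigma<\frac85$. Taking $\frac32<\sigma<\frac85$ gives \eqref{2.5}. \hfill$\Box$

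\begin{thebibliography}{99}
\bibitem{AZ} H. Abidi, P. Zhang, Global smooth axisymmetric solutions of 3-D inhomogeneous incompressible Navier--Stokes system, Calc. Var. Partial Differential Equations 54 (2015); arXiv:1409.2953.
\bibitem{Ad} D. R. Adams, A note on Riesz potentials, Duke Math. J. 42 (1975).
\bibitem{Ar} D. G. Aronson, Non-negative solutions of linear parabolic equations, Ann. Scuola Norm. Sup. Pisa 22 (1968).
\bibitem{CSTY} C.-C. Chen, R. M. Strain, T.-P. Tsai, H.-T. Yau, Lower bounds on the blow-up rate of the axisymmetric Navier--Stokes equations, I, Int. Math. Res. Not. (2008); II, Comm. Partial Differential Equations 34 (2009).
\bibitem{CFZ} H. Chen, D. Fang, T. Zhang, Global axisymmetric solutions of 3D inhomogeneous incompressible Navier--Stokes systems with nonzero swirl, arXiv:1512.01051.
\bibitem{DM} R. Danchin, P. B. Mucha, Incompressible flows with piecewise constant density, Arch. Ration. Mech. Anal. 207 (2013).
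\bibitem{dS} L. de Simon, Un'applicazione della teoria degli integrali singolari allo studio delle equazioni differenziali lineari astratte del primo ordine, Rend. Sem. Mat. Univ. Padova 34 (1964).
\bibitem{FS} H. Feng, V. \v Sver\'ak, On the Cauchy problem for axi-symmetric vortex rings, Arch. Ration. Mech. Anal. 215 (2015).
\bibitem{GWX} Z. Guo, Y. Wang, C. Xie, Global strong solutions to the inhomogeneous incompressible Navier--Stokes system in the exterior of a cylinder, arXiv:2004.00236.
\bibitem{KNSS} G. Koch, N. Nadirashvili, G. Seregin, V. \v Sver\'ak, Liouville theorems for the Navier--Stokes equations and applications, Acta Math. 203 (2009).
\bibitem{KS} N. V. Krylov, M. V. Safonov, A certain property of solutions of parabolic equations with measurable coefficients, Izv. Akad. Nauk SSSR Ser. Mat. 44 (1980).
\bibitem{La} O. A. Ladyzhenskaya, Unique global solvability of the three-dimensional Cauchy problem for the Navier--Stokes equations in the presence of axial symmetry, Zap. Nauchn. Sem. LOMI 7 (1968).
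\bibitem{LZ} Z. Lei, Q. S. Zhang, A Liouville theorem for the axially-symmetric Navier--Stokes equations, J. Funct. Anal. 261 (2011); arXiv:1011.5066.
\bibitem{LLZ} X. Li, Y. Liu, P. Zhang, A quarter-logarithmic circulation criterion for the axisymmetric Navier--Stokes equations, arXiv:2612.39204.
\bibitem{Lions} P.-L. Lions, Mathematical Topics in Fluid Mechanics, Vol. 1, Oxford University Press, 1996.
\bibitem{PZZ} M. Paicu, P. Zhang, Z. Zhang, Global unique solvability of inhomogeneous Navier--Stokes equations with bounded density, Comm. Partial Differential Equations 38 (2013).
\bibitem{Pa} S. Palasek, A logarithmic regularity criterion for the axisymmetric Navier--Stokes equations, arXiv:2610.29012.
\bibitem{Se} G. Seregin, Local regularity of axisymmetric solutions to the Navier--Stokes equations, arXiv:2006.04140.
\bibitem{SS} G. Seregin, V. \v Sver\'ak, On Type I singularities of the local axi-symmetric solutions of the Navier--Stokes equations, Comm. Partial Differential Equations 34 (2009).
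\bibitem{St} E. M. Stein, Harmonic Analysis, Princeton University Press, 1993.
\bibitem{UY} M. R. Ukhovskii, V. I. Yudovich, Axially symmetric flows of ideal and viscous fluids filling the whole space, J. Appl. Math. Mech. 32 (1968).
\bibitem{Wei} D. Wei, Regularity criterion to the axially symmetric Navier--Stokes equations, J. Math. Anal. Appl. 435 (2016).
\end{thebibliography}
\end{document}
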